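\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RTS}{\mathrm{RT}^{\mathrm{Subt}}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\BS}{\mathrm{B}\Sigma^0}
\newcommand{\IS}{\mathrm{I}\Sigma^0}
\newcommand{\PS}{\mathrm{P}\Sigma^0}

\title[The number of colors in HT for sums of two elements]{The number of colors in Hindman's Theorem for sums of exactly two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

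\begin{abstract}
Let $\HT^{=2}_k$ say that every $k$-coloring of $\N$ is constant on the sums of two distinct elements of some infinite set, and let $\HT^{=2}$ be $\forall k\,\HT^{=2}_k$. Each $\HT^{=2}_k$ follows from $\RT^2_2$, Ramsey's Theorem for pairs and two colors. Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and Westrick asked how the strength of $\HT^{=2}_k$ depends on $k$.

We show that $\RT^2_2$ does not imply $\HT^{=2}$, even over $\WKL$ together with all true $\Pi^1_1$ sentences. In particular, no $\HT^{=2}_k$ implies $\HT^{=2}$. We also show that for all $k$ and $r$, some computable instance of $\HT^{=2}$ cannot be solved by $r$ successive applications of $\RT^2_k$. Hence the principles $\HT^{=2}_k$ occupy infinitely many degrees under computable reducibility. For large fixed $k$, the principle $\HT^{=2}_k$ fails in an $\omega$-model of Weak K\"onig's Lemma, the Cohesive Principle, and the Erd\H{o}s--Moser Theorem. When sums are replaced by differences, we obtain exact results: every additional color increases the strength under computable reducibility, and the version for all numbers of colors has the same $\Pi^1_1$ consequences as $\Sigma^0_3$-bounding. The main new ingredient is a coloring that detects, from the binary digits of sums, how the elements of a solution are spread among residue classes.
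\end{abstract}

\maketitle

\section{Introduction}

Blass, Hirst, and Simpson~\cite{BHS} placed Hindman's Theorem (HT) between $\mathrm{ACA}_0$ and $\mathrm{ACA}_0^+$. Attempts to narrow this gap led to the study of its restrictions to short sums~\cite{CKLZ,DJSW}. Here we consider the restriction $\HT^{=2}_k$, which says that for each $c:\N\to k$ there is an infinite $H$ such that $c(x+y)$ has the same value for all distinct $x,y\in H$. We call $c$ an \emph{instance} and $H$ a \emph{solution}. Replacing $x+y$ by $|x-y|$ gives the principle $\RTS_k$ of Murakami, Yamazaki, and Yokoyama~\cite{MYY}. Both are special cases of $\RT^2_k$, Ramsey's Theorem for $k$-colorings of pairs. For all three principles, omitting the subscript means quantifying over all $k$. For background on computability theory and reverse mathematics, see~\cite{Hbook}.

Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and Westrick~\cite{CDHJSW} used an effective Lov\'asz Local Lemma to prove that $\HT^{=2}_2$ and $\RTS_2$ imply the Rainbow Ramsey Theorem $\mathrm{RRT}^2_2$. This lower bound has little to do with the number of colors. Indeed, Hirschfeldt and Reitzes~\cite{HR} showed that it persists when there are infinitely many colors and the sums need only omit one of them. Questions 5.3 and 5.7 of~\cite{CDHJSW} ask how the principles $\HT^{=2}_k$ are related to each other, and what the first-order strength of $\HT^{=2}$ is. The same questions are raised there for differences.

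For Ramsey's Theorem itself the answers are known. The principles $\RT^2_k$ with $k\geq2$ are equivalent over $\RCA$, but Patey~\cite{Pweak} showed that $\RT^2_{k+1}\not\leq_{\mathrm c}\RT^2_k$. (Here $P\leq_{\mathrm c}Q$, \emph{computable reducibility}, means that each instance $X$ of $P$ computes an instance of $Q$, every solution to which computes, together with $X$, a solution to $X$.) Cholak, Jockusch, and Slaman~\cite{CJS} showed that $\RT^2$ implies $\BS_3$ while $\RT^2_2$ does not, and Slaman and Yokoyama~\cite{SY} showed that $\RT^2$ is $\Pi^1_1$-conservative over $\RCA+\BS_3$. Dzhafarov, Hirschfeldt, and Reitzes~\cite{DHR} showed that $\RT^2_2$ still fails to imply $\RT^2$ when all true $\Pi^1_1$ sentences are added to the base theory.

The lower bounds in these results use colorings that inspect both members of a pair. A coloring of sums sees only $x+y$. We show that this much information already produces a dependence on the number of colors.

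\begin{thm}\label{main}
The theory consisting of $\WKL$, $\RT^2_2$, and all true $\Pi^1_1$ sentences does not prove $\HT^{=2}$. In particular, $\RCA$ together with all the principles $\HT^{=2}_k$, $k\in\omega$, does not prove $\HT^{=2}$.
\end{thm}

The true $\Pi^1_1$ sentences include all instances of arithmetic induction with set parameters. The reason for the separation is computability-theoretic: no fixed number of applications of $\RT^2_2$ solves all computable instances of $\HT^{=2}$ (Theorem~\ref{applications}). The case of one application gives
\[
\HT^{=2}_{8^{4k+1}}\not\leq_{\mathrm c}\RT^2_k
\qquad\text{and}\qquad
\RTS_{k+1}\not\leq_{\mathrm c}\RT^2_k .
\]
We also build an $\omega$-model of $\WKL+\mathrm{COH}+\mathrm{EM}$ in which $\HT^{=2}_{8^5}$ and $\RTS_2$ fail (Theorem~\ref{omega}). Finally, we show that $\RTS$ implies $\BS_3$, which determines its first-order part (Theorem~\ref{bsigma}), and that $\HT^{=2}$ implies $\IS_2$ given the well-foundedness of $\omega^\omega$ (Theorem~\ref{isigma}). We do not decide whether $\HT^{=2}_2$ implies $\HT^{=2}_k$ over $\RCA$ for fixed $k>2$.

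Here is the idea of the coloring. Divide the positions in binary expansions into consecutive blocks, and let $z$ be a very large element of a solution $H$. Suppose that $x\in H$ agrees with $z$ below block $m$ and has its leading digit in block $m$. Then $x+z$ looks like $2z$ below block $m$ and, apart from a carry, like $z$ above it. We can color the contents of a block with eight colors so that doubling changes the color, unless those contents are essentially zero. So if there are such elements $x$ for blocks $i<j<k$, comparing the sums for $i$ and $k$ shows that $z$ is essentially zero on block $j$. But then the sum for $j$ is not, and its color is different.

Thus for most $m$, the first sufficiently large element of $H$ in the residue class of $z$ must be large enough to reach the end of block $m$. This does not give an $H$-computable bound on the block, because we cannot tell which residue classes meet $H$. It does give a bound computable with a number of questions to $H'$ that is known in advance. Since the blocks need only be $\Delta^0_2$, we can make them so long that such a bound is hard to come by.

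In Section~\ref{tame} we introduce a form of hyperimmunity suited to these bounds, and measure how much of it survives an application of Ramsey's Theorem. This part builds on Patey's method of preserving several hyperimmunities~\cite{Pweak,Piter}, on the Mathias forcing of~\cite{CJS,SS}, and on conditions involving $\Pi^0_1$ classes of covers, as in Liu~\cite{Liu}. The ordinal bounds are in the spirit of the $\alpha$-computably approximable functions studied by Downey and Greenberg~\cite{DG}. Our colorings of differences use the position of the lowest nonzero digit, as do those of Carlucci~\cite{Car} for the Adjacent Hindman's Theorem with apartness. (See~\cite{AFRV} for the connection between adjacent sums and translation-invariant colorings.) No apartness condition is imposed on solutions in this paper.

\section{Tame functions and slow sets}\label{tame}

We use the usual notations for ordinals below $\varepsilon_0$.

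\begin{defn}
A \emph{procedure} consists of an ordinal $\alpha<\varepsilon_0$ and primitive recursive instructions. Given an input $p$ and the list of answers received so far, the instructions specify an ordinal, called the \emph{counter}, and either an output or a \emph{question} $e\in\N$. With oracle $Z$, the answer to $e$ is $0$ if $\Phi^Z_e(0)$ diverges, and is $\Phi_e^Z(0)+1$ otherwise. If the counter exceeds $\alpha$, or fails to decrease after a question, the run is cut off with output $0$.

We write $F^Z$ for the function computed by the procedure $F$ with oracle $Z$, and call such functions \emph{$Z$-tame}.
\end{defn}

So a question tells us whether a $Z$-computable search succeeds and, if it does, what it finds. Every procedure halts on every input with every oracle. Procedures can be listed effectively, and $F^Z$ is $Z'$-computable uniformly in $F$. If $Y\leq_{\mathrm T}Z$, then every $Y$-tame function is $Z$-tame.

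We will often make $n$ runs in succession, each with counter at most $\alpha$, where $n$ is primitive recursive in the input. The result is again a procedure: when $i$ runs remain after the current one, and the current counter is $\beta$, use the counter $(\alpha+1)\cdot i+\beta$. All these values are below $(\alpha+1)\cdot\omega$.

Let $F_0,F_1,\ldots$ list the procedures, and define
\[
P_0=0,\qquad P_{m+1}=P_m+1+\max_{i\leq m}F_i^{\emptyset}(P_m).
\]
This sequence is strictly increasing and $\emptyset'$-computable. It is fixed until Theorem~\ref{isigma}.

\begin{defn}
Let $1\leq t\leq N$. A set $Z$ is \emph{$(N,t)$-slow} if for every $Z$-tame function $F$ there are $m_1<\cdots<m_t<m_1+N$ such that
\[
F(P_{m_j})<P_{m_j+1}\qquad\text{for } j=1,\ldots,t.
\]
\end{defn}

By construction, $\emptyset$ is $(N,N)$-slow for every $N$. The $(N,t)$-slow sets are closed downward under Turing reducibility. The next lemma allows what we do at one block to depend on what we did at earlier blocks.

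\begin{lem}\label{window}
Let $Z$ be $(N,t)$-slow, and let $G$ be a $Z$-tame function on codes of increasing sequences of length at most $t$. There are $m_1<\cdots<m_t<m_1+N$ such that $G(P_{m_1},\ldots,P_{m_j})<P_{m_j+1}$ for $j=1,\ldots,t$.
\end{lem}

\begin{proof}
Let $F(p)$ be the maximum of $G$ on the increasing sequences of length at most $t$ that end in $p$. There are at most $2^p$ of these, so $F$ is $Z$-tame. Apply the definition of slowness to $F$.
\end{proof}

\begin{prop}\label{wkl}
If $Z$ is $(N,t)$-slow, then every nonempty $\Pi^{0,Z}_1$ subclass of $2^\N$ has a member $H$ such that $Z\oplus H$ is $(N,t)$-slow.
\end{prop}

\begin{proof}
Fix a nonempty $\Pi^{0,Z}_1$ class $\mathcal C$ and a procedure $F$ with bound $\alpha$. It suffices to find a nonempty $\Pi^{0,Z}_1$ subclass on which $F^{Z\oplus H}$ meets the requirement in the definition of slowness. We can then treat the procedures in turn and use compactness.

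A \emph{round on input $p$} simulates $F$ on $p$, shrinking the current class so that each answer is correct for $Z\oplus H$ for all of its members $H$. When $F$ asks $e$, search for an $n$ such that $\Phi_e^{Z\oplus\sigma}(0)$ converges for every $\sigma$ of length $n$ on the $Z$-computable tree defining the class. One question determines the result of this search. If it fails, then by compactness the class has members on which the computation diverges. Restrict to these and answer $0$. If it succeeds, use at most $2^n$ further questions to find a $\sigma$ of length $n$ that has an extension in the class. Restrict to the extensions of $\sigma$ and give the corresponding answer. The round ends with the output of $F$.

While handling a question that $F$ asks with counter $\beta$, we can let our own counter start at $\omega\cdot(\beta+1)$ and then count down from $\omega\cdot\beta+2^n$. So a round is a run of a procedure with oracle $Z$, with a bound that does not depend on the current class.

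Let $G(p_1,\ldots,p_j)$, for $j\leq t$, be the last output obtained by starting from $\mathcal C$ and performing rounds on $p_1,\ldots,p_j$ in succession. Then $G$ is $Z$-tame. Take $m_1,\ldots,m_t$ from Lemma~\ref{window}. The class remaining after the rounds on $P_{m_1},\ldots,P_{m_t}$ is as required.
\end{proof}

An application of $\RT^2_k$ costs at most a factor of $k$.

\begin{thm}\label{ramsey}
If $Z$ is $(N,t)$-slow, then every $Z$-computable $f:[\N]^2\to k$ has an infinite homogeneous set $H$ such that $Z\oplus H$ is $(N,\lceil t/k\rceil)$-slow.
\end{thm}

\begin{proof}
Among the infinite sets $X$ for which $Z\oplus X$ is $(N,t)$-slow, choose $X^*$ so that $f$ takes as few values as possible on $[X^*]^2$. Decreasing $k$ only strengthens the conclusion, so we may assume that these values are $0,\ldots,k-1$. We work inside $X^*$.

A \emph{precondition} is a tuple $(E_0,\ldots,E_{k-1},X)$, where the \emph{stems} $E_i$ are finite, the \emph{reservoir} $X\subseteq X^*$ is nonempty and lies above all the stems, and $E_i\cup\{x\}$ is homogeneous of color $i$ for all $i<k$ and $x\in X$. It is a \emph{condition} if $X$ is infinite and $Z\oplus X$ is $(N,t)$-slow. A precondition $(\vec E',X')$ \emph{extends} $(\vec E,X)$ if $X'\subseteq X$ and $E_i\subseteq E_i'\subseteq E_i\cup X$ for all $i$. A set $H$ \emph{satisfies side $i$} of $(\vec E,X)$ if $H$ is infinite and homogeneous of color $i$, and $E_i\subseteq H\subseteq E_i\cup X$.

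Every stem of a condition can be lengthened. Otherwise, for some $i$, each $x\in X$ would have only finitely many $y\in X$ with $f(x,y)=i$. A greedy search would then give an infinite $Z\oplus X$-computable subset of $X$ on whose pairs $f$ omits $i$, contrary to the choice of $X^*$.

\medskip
\noindent\emph{Claim.} Given a condition $(\vec E,X)$ and procedures $F_0,\ldots,F_{k-1}$, there are a condition extending it, an $i<k$, and a set $S$ of $\lceil t/k\rceil$ indices contained in an interval of length $N$, such that $F_i^{Z\oplus H}(P_m)<P_{m+1}$ whenever $m\in S$ and $H$ satisfies side $i$ of the extension.
\medskip

Assume the claim. Build a sequence of conditions, starting from $(\emptyset,\ldots,\emptyset,X^*)$, in which every stem is lengthened infinitely often and the claim is applied to every $k$-tuple of procedures. Let $H_i$ be the union of the $i$th stems. If no $Z\oplus H_i$ were $(N,\lceil t/k\rceil)$-slow, procedures witnessing these $k$ failures would form a tuple for which the claim had not been applied. So it remains to prove the claim.

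Let $W=Z\oplus X$. A \emph{system} consists of a finite set $J$ of \emph{parts}, a tuple of stems $\vec E^\nu$ for each $\nu\in J$, and a nonempty $\Pi^{0,W}_1$ class $\mathcal C$ of tuples $(X_\nu)_{\nu\in J}$ such that for every member of $\mathcal C$,
\begin{enumerate}
\item $\bigcup_\nu X_\nu$ contains all but finitely many elements of $X$, and
\item if $X_\nu\neq\emptyset$, then $(\vec E^\nu,X_\nu)$ is a precondition extending $(\vec E,X)$.
\end{enumerate}
The initial system has one part, stems $\vec E$, and class $\{X\}$.

A \emph{round on input $p$} modifies a system as follows. At its start, each part is given a fresh simulation of each $F_i$ on input $p$. A part is \emph{finished} once one of its $k$ simulations has produced an output. We keep the following true: for every member of the current class with $X_\nu\neq\emptyset$, all answers given to $F_i$ at $\nu$ are correct for the oracle $Z\oplus H$, whenever $H$ satisfies side $i$ of $(\vec E^\nu,X_\nu)$.

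Take an unfinished part $\nu$, and let $e_i$ be the question pending in its simulation of $F_i$. Call a finite, possibly empty, set $D$ lying above the stems of $\nu$ \emph{$i$-good} if $D$ is homogeneous of color $i$ and $\Phi_{e_i}^{Z\oplus(E_i^\nu\cup D)}(0)$ converges. Here a finite oracle may be consulted only up to its largest element, and not at all if it is empty. Let $\mathcal D$ be the class of tuples obtained from members of $\mathcal C$ by partitioning $X_\nu$ into sets $Y_0,\ldots,Y_{k-1}$ such that no $Y_i$ has an $i$-good subset. This is a $\Pi^{0,W}_1$ class. Use one question to search for a finite witness to its emptiness.

\emph{Case 1: $\mathcal D\neq\emptyset$.} Replace $\mathcal C$ by $\mathcal D$, and replace $\nu$ by $k$ parts with reservoirs $Y_0,\ldots,Y_{k-1}$. They inherit the stems and simulations of $\nu$. At the $i$th of these parts, give $F_i$ the answer $0$. This answer is correct, since convergence on a set satisfying side $i$ would yield an $i$-good subset of $Y_i$.

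\emph{Case 2: $\mathcal D=\emptyset$.} By compactness, the search returns a finite list of pairs $(i,D)$, where $D$ is $i$-good, along with the values of the corresponding computations. The list has the following property: for every member of $\mathcal C$ and every partition $X_\nu=Y_0\cup\cdots\cup Y_{k-1}$, some listed pair has $D\subseteq Y_i$. Let $n$ exceed all elements of the listed sets. Replace $\nu$ by one part for each listed pair $(i,D)$. This part inherits the stems and simulations of $\nu$, except that its $i$th stem is $E^\nu_i\cup D$ and $F_i$ receives the answer determined by this stem. Its reservoir is
\[
\{x\in X_\nu : x\geq n\text{ and } f(y,x)=i\text{ for all }y\in D\}
\]
if $D\subseteq X_\nu$, and is empty otherwise. The new class is the image of $\mathcal C$ under a total $W$-computable map, so it is a nonempty $\Pi^{0,W}_1$ class, with an index obtained uniformly. Property (2) is clear. For (1), let $x\in X_\nu$ with $x\geq n$. Partition $X_\nu\cap[0,n)$ according to the value of $f(\cdot,x)$, and the rest of $X_\nu$ arbitrarily. The property of the list shows that $x$ belongs to one of the new reservoirs.

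In both cases the new preconditions extend the old one, so earlier answers remain correct. Repeat this step until all parts are finished. The output of the round is the largest of the outputs produced at these parts.

To supply a counter, let $\beta_\nu$ be the natural sum of the counters of the $k$ simulations at $\nu$, and take the natural sum of the ordinals $\omega^{\beta_\nu}$ over the unfinished parts. Each step replaces one term by finitely many smaller terms, so this sum decreases. It is always below $\omega^{\gamma+1}<\varepsilon_0$, where $\gamma$ is the natural sum of the bounds of the $F_i$. All work between questions consists of primitive recursive operations on finite objects and indices. Thus a round is a run of a procedure with oracle $W$, with a bound independent of the system on which it starts.

For $j\leq t$, let $G(p_1,\ldots,p_j)$ be the last output obtained by performing rounds on $p_1,\ldots,p_j$ in succession, starting from the initial system. Then $G$ is $W$-tame. Take $m_1,\ldots,m_t$ from Lemma~\ref{window}, and perform the rounds on $P_{m_1},\ldots,P_{m_t}$. By Proposition~\ref{wkl}, the final class has a member whose join with $W$ is $(N,t)$-slow. By (1), one of its components $X_\nu$ is infinite, so $(\vec E^\nu,X_\nu)$ is a condition extending $(\vec E,X)$.

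For each $j$, the part $\nu$ descends from a part that was finished in round $j$. Hence there is an $i_j<k$ such that
\[
F_{i_j}^{Z\oplus H}(P_{m_j})\leq G(P_{m_1},\ldots,P_{m_j})<P_{m_j+1}
\]
for every $H$ satisfying side $i_j$ of $(\vec E^\nu,X_\nu)$. At least $\lceil t/k\rceil$ of the $i_j$ are equal, which proves the claim.
\end{proof}

The loss in this proof comes only from having $k$ stems. Recall that the Cohesive Principle (COH) says that for any sets $R_0,R_1,\ldots$ there is an infinite set almost contained in $R_n$ or in its complement, for each $n$. The Erd\H{o}s--Moser Theorem (EM) says that each $f:[\N]^2\to2$ has an infinite \emph{transitive} set, i.e., one in which $f(x,y)=f(y,z)$ implies $f(x,z)=f(x,y)$ whenever $x<y<z$. Both can be handled with a single stem. The conditions for EM below are those of Lerman, Solomon, and Towsner~\cite{LST}, in slightly different form.

\begin{prop}\label{em}
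If $Z$ is $(N,t)$-slow, then every $Z$-computable instance of $\mathrm{COH}$ or $\mathrm{EM}$ has a solution $H$ such that $Z\oplus H$ is $(N,t)$-slow.
\end{prop}

\begin{proof}
For COH, carry out the construction of Theorem~\ref{ramsey} with $k=1$. At step $n$, also replace the reservoir $X$ by whichever of $X\cap R_n$ and $X\setminus R_n$ is infinite.

For EM, a precondition is a pair $(E,X)$, with $E$ finite and $X\neq\emptyset$ above $E$, such that $E\cup\{x\}$ is transitive for each $x\in X$, and $f(y,\cdot)$ is constant on $X$ for each $y\in E$. Conditions, extension, and satisfaction are defined as before, with ``transitive'' in place of ``homogeneous''. If $D\subseteq X$ is transitive, then so is $E\cup D$. If moreover $x>\max D$ and $f(\cdot,x)$ is constant on $D$, then $D\cup\{x\}$ is transitive. Consequently, for finite transitive $D\subseteq X$, $i<2$, and $n>\max D$, the pair
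\[
\bigl(E\cup D,\ \{x\in X: x\geq n\text{ and } f(y,x)=i\text{ for all }y\in D\}\bigr)
\]
is a precondition extending $(E,X)$, provided that its reservoir is nonempty. Taking $D$ to be a singleton shows that the stem of any condition can be lengthened.

Now repeat the proof of the claim with one stem and one simulation at each part. For both $i=0$ and $i=1$, call $D$ $i$-good if it is transitive and adding it to the stem makes the pending computation converge. In Case~1, the reservoir is split in two and the simulation receives the answer $0$ at both new parts. In Case~2, the displayed formula shows that the new parts are preconditions. The rest of the proof is unchanged, except that all $t$ rounds now give information about the same procedure.
\end{proof}

\section{The effective content of $\HT^{=2}_k$ and $\RTS_k$}

Let $H$ be infinite and let $p\in\N$. From each residue class modulo $2^p$, take the two least elements of $H$ that are at least $2^{p+2}$, or as many such elements as exist. Let $R_H(p)$ be the resulting finite set, and let $F_H(p)$ be the least $t$ such that all elements of $R_H(p)$ are below $2^t$. We can find $R_H(p)$ by asking $2^{p+1}$ questions, so $F_H$ is $H$-tame. Say that $m$ is \emph{short for $H$} if $F_H(P_m)<P_{m+1}$, that is, if every element of $R_H(P_m)$ is below $2^{P_{m+1}-1}$.

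We will build colorings whose solutions have few short indices. By the limit lemma, fix a computable approximation $P_m[s]$ to $P_m$ such that $P_0[s]=0$ and $P_m[s]<P_{m+1}[s]$ for all $m$ and $s$. We begin with the coloring of a single block.

\begin{lem}\label{block}
From $L\geq1$ we can compute a function $D_L:\Z/2^L\Z\to\Z/8\Z$ such that
\begin{enumerate}
\item $D_L(w)=0$ if and only if $w\in\{-1,0,1\}$, and
\item if $w\notin\{-1,0,1\}$ and $e\in\{-1,0,1\}$, then $D_L(w)\neq D_L(2w+e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V=(\Z/2^L\Z)\setminus\{-1,0,1\}$. Join each $w\in V$ to those of $2w-1$, $2w$, and $2w+1$ that lie in $V$. This graph has no loops, since $2w+e=w$ implies $w=-e$. Each nonempty $S\subseteq V$ spans at most $3|S|$ edges, and hence contains a vertex with at most six neighbors in $S$. By induction on $|S|$, the graph has a proper coloring with the colors $1,\ldots,7$. Find one by search, and give the elements outside $V$ the color $0$.
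\end{proof}

\begin{thm}\label{sums}
For each $N\geq1$ there is a computable instance $c_N$ of $\HT^{=2}_{8^N}$ such that if $H$ is a solution, then at most four of any $N$ consecutive indices are short for $H$. Hence no $(N,5)$-slow set computes a solution to $c_N$.
\end{thm}

\begin{proof}
Given $n>0$, let $s=\lfloor\log_2n\rfloor$. For each $\ell$, let $L=P_{\ell+1}[s]-P_\ell[s]$, and put
\[
w_\ell(n)=\bigl\lfloor n/2^{P_\ell[s]}\bigr\rfloor\bmod 2^L,
\qquad \delta_\ell(n)=D_L(w_\ell(n)).
\]
If $\ell>s$ then $w_\ell(n)=0$, so $\delta_\ell(n)=0$. Define $c_N:\N\to(\Z/8\Z)^N$ by letting the $r$th coordinate of $c_N(n)$ be
\[
\sum_{\ell\equiv r\ (\mathrm{mod}\ N)}\delta_\ell(n).
\]
The value of $c_N(0)$ is irrelevant.

Let $H$ be a solution, and suppose that an interval $[a,b)$ with $b-a\leq N$ contains five short indices. Let $Q=2^{P_b}$. Choose $z\in H$ so large that $z\geq4Q$ and $P_\ell[s]=P_\ell$ whenever $\ell\leq b$ and $s\geq\lfloor\log_2z\rfloor$. For each short $m\in[a,b)$, let $x_m$ be the least element of $H$ that is at least $2^{P_m+2}$ and congruent to $z$ modulo $2^{P_m}$. It exists because $z$ has these properties, and it belongs to $R_H(P_m)$. Thus
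\begin{equation}\label{xm}
x_m\equiv z\pmod{2^{P_m}},\qquad 2^{P_m+2}\leq x_m<2^{P_{m+1}-1}.
\end{equation}
In particular, $x_m<Q$ and $x_m\neq z$. So the numbers $n_m=x_m+z$ all have the same color.

The quantity $\lfloor n_m/Q\rfloor$ takes at most two values. Choose short indices $i<j<k$ in $[a,b)$ for which it is the same. As this common value is positive, $n_i$, $n_j$, and $n_k$ have the same binary length, so the same $s$ is used to color all three. They have the same digits in positions at least $P_b$, and hence the same $\delta_\ell$ for $\ell\geq b$. They are all congruent to $2z$ modulo $2^{P_a}$, and hence have the same $\delta_\ell$ for $\ell<a$. The only $\ell\in[a,b)$ congruent to $j$ modulo $N$ is $j$ itself. Comparing the corresponding coordinates of the three colors gives
\begin{equation}\label{equal}
\delta_j(n_i)=\delta_j(n_j)=\delta_j(n_k).
\end{equation}

Let $B=2^{P_j}$ and $L=P_{j+1}-P_j$, and write $z=uB+\rho$ with $0\leq\rho<B$. We compute the contents of block $j$ in $\Z/2^L\Z$. By \eqref{xm}, $x_i<B/2$. Hence
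\[
w:=w_j(n_i)=u+\gamma,
\]
where $\gamma\in\{0,1\}$, and $\gamma=1$ is possible only if $\rho>B/2$. Also $n_k\equiv2z$ modulo $2^{P_{j+1}}$, so
\[
w_j(n_k)=2u+\eta=2w+(\eta-2\gamma),
\]
where $\eta=1$ if $\rho\geq B/2$ and $\eta=0$ otherwise. Since $\gamma=1$ implies $\eta=1$, we have $\eta-2\gamma\in\{-1,0,1\}$. By \eqref{equal} and Lemma~\ref{block}, it follows that $w\in\{-1,0,1\}$ and $\delta_j(n_i)=0$.

Finally, let $q=\lfloor x_j/B\rfloor$. By \eqref{xm}, $4\leq q<2^{L-1}$, so $4\leq q\leq2^L-4$. For some carry $\gamma'\in\{0,1\}$,
\[
w_j(n_j)=u+q+\gamma'=q+w+(\gamma'-\gamma).
\]
This residue has a representative within distance $2$ of $q$, hence in $[2,2^L-2]$. Therefore $\delta_j(n_j)\neq0$, contradicting \eqref{equal}.

For the last sentence of the theorem, note that if $H\leq_{\mathrm T}Z$ then $F_H$ is $Z$-tame.
\end{proof}

For differences there is a simpler and more economical coloring. For $n>0$, let $v(n)$ be the exponent of the largest power of $2$ dividing $n$.

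\begin{prop}\label{diffs}
For each $N\geq1$ there is a computable instance $d_N$ of $\RTS_N$ such that if $H$ is a solution, then at most one of any $N$ consecutive indices is short for $H$. Hence no $(N,2)$-slow set computes a solution to $d_N$.
\end{prop}

\begin{proof}
For $n>0$, let $d_N(n)=m\bmod N$, where $P_m[n]\leq v(n)<P_{m+1}[n]$. Let $H$ be a solution, and let $m$ be short for $H$. Choose $z\in H$ so large that $z\geq2^{P_{m+1}+2}$ and the approximations to $P_m$ and $P_{m+1}$ are correct from stage $z-2^{P_{m+1}}$ on. Since $m$ is short, $z\notin R_H(P_m)$. So $R_H(P_m)$ contains two distinct elements $x,x'$ congruent to $z$ modulo $2^{P_m}$, and both are below $2^{P_{m+1}}$. Then $z-x$ and $z-x'$ are divisible by $2^{P_m}$, and at least one of them is not divisible by $2^{P_{m+1}}$. Thus the common color of the differences from $H$ is $m\bmod N$. It follows that all short indices are congruent modulo $N$.
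\end{proof}

To count applications of Ramsey's Theorem, we use the reduction game of Hirschfeldt and Jockusch~\cite{HJ}. Let $c$ be a computable instance of some principle. In round $j$, an opponent presents an instance $f_j$ of $\RT^2_k$ computable from $H_1\oplus\cdots\oplus H_{j-1}$, and we reply with an infinite homogeneous set $H_j$ for $f_j$. We say that $c$ \emph{cannot be solved by $r$ applications of $\RT^2_k$} if we have a strategy ensuring that $H_1\oplus\cdots\oplus H_r$ computes no solution to $c$.

\begin{thm}\label{applications}
Let $k\geq2$ and $r\geq1$, and let $K=8^{4k^r+1}$. There are computable instances of $\HT^{=2}_K$ and of $\RTS_{k^r+1}$ that cannot be solved by $r$ applications of $\RT^2_k$.
\end{thm}

\begin{proof}
Fix $N$. Since $\emptyset$ is $(N,N)$-slow, Theorem~\ref{ramsey} allows us to reply so that $H_1\oplus\cdots\oplus H_j$ is $(N,\lceil N/k^j\rceil)$-slow for each $j$. For sums, take $N=4k^r+1$ and use Theorem~\ref{sums}. For differences, take $N=k^r+1$ and use Proposition~\ref{diffs}.
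\end{proof}

The bound for differences is optimal. A coloring with $k^r$ colors is an $r$-tuple of $k$-colorings, and these can be made constant one at a time, each inside the homogeneous set obtained for the previous one.

\begin{cor}
For every $k\geq2$, we have $\HT^{=2}_{8^{4k+1}}\not\leq_{\mathrm c}\HT^{=2}_k$. Thus the principles $\HT^{=2}_k$ contain an infinite strictly increasing chain under $\leq_{\mathrm c}$. For $j,k\geq2$, we have $\RTS_j\leq_{\mathrm c}\RTS_k$ if and only if $j\leq k$. The same statements hold for Weihrauch reducibility.
\end{cor}

\begin{proof}
Both $\HT^{=2}_k$ and $\RTS_k$ reduce uniformly to $\RT^2_k$ and to their own versions with more colors, and Weihrauch reducibility implies computable reducibility. Now apply Theorem~\ref{applications} with $r=1$.
\end{proof}

\section{The logical strength of $\HT^{=2}$ and $\RTS$}

If $N$ is nonstandard, then it can be halved any standard number of times without becoming small. This observation turns the results above into a proof of the main theorem. A general compactness principle of this kind is given in~\cite{DHR}.

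\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal M=(M,\mathcal S)$ be a countable structure elementarily equivalent to the full standard model of second-order arithmetic, with $M$ nonstandard. Proposition~\ref{wkl} and Theorems~\ref{ramsey} and~\ref{sums} are true sentences of second-order arithmetic, so they hold in $\mathcal M$. In this proof, computability and slowness are interpreted in $\mathcal M$.

Fix a nonstandard $N\in M$. We choose $Z_0\leq_{\mathrm T}Z_1\leq_{\mathrm T}\cdots$ in $\mathcal S$, indexed by the standard numbers, so that $Z_j$ is $(N,\lceil N/2^j\rceil)$-slow. Let $Z_0=\emptyset$. At step $j$ we consider one $Z_j$-computable infinite binary tree or instance of $\RT^2_2$. By Proposition~\ref{wkl} or Theorem~\ref{ramsey}, it has a solution $H\in\mathcal S$ for which $Z_{j+1}=Z_j\oplus H$ is as required. Since $\mathcal M$ is countable, we can arrange that every such tree or instance computable from some $Z_j$ is eventually considered.

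Let $\mathcal I$ consist of the members of $\mathcal S$ computable from some $Z_j$. Then $(M,\mathcal I)$ is a model of $\WKL+\RT^2_2$. It satisfies every true $\Pi^1_1$ sentence, because these hold in $\mathcal M$ and $\mathcal I\subseteq\mathcal S$. The coloring $c_N$ belongs to $\mathcal I$. As $N/2^j\geq5$ for all standard $j$, every $Z_j$ is $(N,5)$-slow. By Theorem~\ref{sums}, $\mathcal I$ contains no solution to $c_N$.

The second assertion follows because, for each standard $k$, $\RT^2_2$ implies $\RT^2_k$ and hence $\HT^{=2}_k$.
\end{proof}

For principles that preserve slowness without loss, a standard $N$ suffices.

\begin{thm}\label{omega}
There is an $\omega$-model of $\WKL+\mathrm{COH}+\mathrm{EM}$ in which both $\HT^{=2}_{8^5}$ and $\RTS_2$ fail.
\end{thm}

\begin{proof}
By iterating Propositions~\ref{wkl} and~\ref{em}, we obtain a Turing ideal that satisfies $\WKL+\mathrm{COH}+\mathrm{EM}$ and consists of $(5,5)$-slow sets. Such sets are also $(2,2)$-slow. Hence the ideal contains no solution to $c_5$ and no solution to $d_2$.
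\end{proof}

We now turn to first-order consequences. We use the standard facts that $\RCA$ proves $\BS_1$ as well as induction and the least number principle for $\Pi^0_1$ formulas, that $\BS_2$ is equivalent to the infinite pigeonhole principle, and that $\BS_3$ is equivalent to bounding for $\Pi^0_2$ formulas (see~\cite{HP,Hbook}).

\begin{thm}\label{bsigma}
$\RTS$ implies $\BS_3$ over $\RCA$. Consequently, $\RCA+\RTS$ and $\RCA+\BS_3$ prove the same $\Pi^1_1$ sentences.
\end{thm}

\begin{proof}
Assume $\RTS$. By~\cite{MYY}, we have $\BS_2$. Let $\theta$ be a bounded formula such that
\[
\forall i<k\ \exists m\ \forall u\ \exists y\ \theta(i,m,u,y),
\]
and suppose that there is no bound on the witnesses $m$. Say that a pair $\langle i,b\rangle$ with $i<k$ \emph{passes at $(\ell,s)$} if
\[
\forall m\leq\ell\ \exists u\leq b\ \forall y\leq s\ \neg\theta(i,m,u,y).
\]
For each $\ell$, some $i<k$ has no witness $m\leq\ell$, so by $\BS_2$ some pair passes at $(\ell,s)$ for all $s$. Conversely, by $\BS_1$, if $\langle i,b\rangle$ passes at $(\ell,s)$ for all $s$, then $i$ has no witness $m\leq\ell$.

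Let $g(\ell,s)$ be the first coordinate of the least pair that passes at $(\ell,s)$. For each $\ell$ there is a least pair that passes for all $s$, and by $\BS_1$ all smaller pairs fail from some $s$ on. So $g(\ell)=\lim_s g(\ell,s)$ exists, and $g(\ell)$ has no witness $m\leq\ell$.

Let $H$ be a solution to the coloring $n\mapsto g(v(n),n)$, let $i$ be its color, and let $m$ be a witness for $i$. By $\BS_2$, some residue class modulo $2^m$ contains infinitely many elements of $H$. Let $x<x'$ be two of them, and let $e=v(x'-x)$. By $\BS_2$ again, there is an $s_0$ such that $g(\ell,s)=g(\ell)$ for all $\ell\leq e$ and $s\geq s_0$. Take $z\in H$ in the same residue class with $z>x'+s_0$. Both $z-x$ and $z-x'$ are divisible by $2^m$, and they are not both divisible by $2^{e+1}$. Hence $i=g(\ell)$ for some $\ell\in[m,e]$, contradicting the choice of $m$.

The second assertion follows because $\RT^2$ implies $\RTS$, and $\RCA+\RT^2$ is $\Pi^1_1$-conservative over $\RCA+\BS_3$ by~\cite{SY}.
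\end{proof}

For sums, our argument needs an auxiliary principle. The scheme $\PS_1$ says that for every $\Sigma^0_1$-definable partial function $\psi$, and all $a$ and $n$, there is a sequence $a_0,\ldots,a_n$ such that $a_0\geq a$ and, for each $i<n$, we have $\psi(x)\leq a_{i+1}$ whenever $x\leq a_i$ and $\psi(x)$ is defined. (The requirement $a_0\geq a$ is usually omitted. It is recovered by applying the usual form to the function sending $0$ to $a+1$ and $x+1$ to $\psi(x)+1$.) This scheme is strictly weaker than $\IS_2$, and Kreuzer and Yokoyama~\cite{KY} showed that it is equivalent to the well-foundedness of $\omega^\omega$.

\begin{thm}\label{isigma}
$\HT^{=2}$ implies $\IS_2$ over $\RCA+\PS_1$.
\end{thm}

\begin{proof}
Let $\varphi(m)$ be $\exists u\,\forall y\,\theta(m,u,y)$, with $\theta$ bounded. Suppose that $\varphi(0)$ holds, that $\varphi(m)$ implies $\varphi(m+1)$ for all $m$, and that $\varphi(N)$ fails. We replace the sequence used so far by a new one. Let $u_m[s]$ be the least $u$ such that either $u=s$ or $\forall y\leq s\,\theta(m,u,y)$, and put
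\[
P_0[s]=0,\qquad P_{m+1}[s]=P_m[s]+1+u_m[s].
\]
These quantities are nondecreasing in $s$, and $u_m[s]$ is bounded in $s$ if and only if $\varphi(m)$ holds. Let $I$ be the class of all $m$ for which $P_m[s]$ is bounded in $s$. Then $I$ contains $0$, is closed downward and under successor, and does not contain $N+1$. For $b\in I$, the whole sequence $P_0[s],\ldots,P_b[s]$ is constant once $P_b[s]$ has reached its maximum. Write $P_m$ for the limiting value when $m\in I$.

Define $c_N$ from these approximations as in Theorem~\ref{sums}, and let $H$ be a solution. Lemma~\ref{block} and the proof of that theorem go through in $\RCA$. For an interval $[a,b)$, the proof uses the convergence only of $P_0[s],\ldots,P_b[s]$. So it applies to $[0,b)$ for each $b\in I$, and at most four elements of $I$ are short for $H$. Choose $m_0\in I$ above all of them.

For $r<2^p$ and $j<2$, let $\psi(2(2^p+r)+j)=2^{t+2}$, where $t$ is the binary length of the $(j+1)$st element of $H$ that is at least $2^{p+2}$ and congruent to $r$ modulo $2^p$, if this element exists. If $m\in I$ is not short, then $\psi$ takes a value at least $2^{P_{m+1}+2}$ at some argument below $2^{P_m+2}$. Apply $\PS_1$ to obtain $a_0,\ldots,a_{N+1}$ with $a_0\geq2^{P_{m_0}+2}$, and consider the $\Pi^0_1$ statement
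\[
\forall s\ \bigl(2^{P_{m_0+i}[s]+2}\leq a_i\bigr).
\]
It holds for $i=0$. If it holds for some $i\leq N$, then $m_0+i$ belongs to $I$ and is not short, so it holds for $i+1$. By $\Pi^0_1$-induction it holds for $i=N+1$. Thus $N+1\in I$, a contradiction.
\end{proof}

\section{Open Questions}

Our results give infinitely many strict steps among the principles $\HT^{=2}_k$, but do not say where they occur.

\begin{q}
Is $\HT^{=2}_{k+1}\not\leq_{\mathrm c}\HT^{=2}_k$ for every $k$?
\end{q}

Any separation between two fixed numbers of colors over $\RCA$ would need a model in which $\RT^2_2$ fails, so Theorem~\ref{ramsey} cannot by itself answer the next question.

\begin{q}
Does $\HT^{=2}_2$ imply $\HT^{=2}_k$ over $\RCA$ for each fixed $k$? What about the corresponding implications for differences?
\end{q}

\begin{q}
What is the least $k$ for which $\WKL+\mathrm{COH}+\mathrm{EM}$ does not prove $\HT^{=2}_k$? Is it $2$?
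\end{q}

By~\cite{SY}, every $\Pi^1_1$ consequence of $\HT^{=2}$ is provable in $\RCA+\BS_3$. Theorem~\ref{bsigma} shows that this upper bound is attained for differences.

\begin{q}
Can $\PS_1$ be removed from Theorem~\ref{isigma}? Does $\HT^{=2}$ imply $\BS_3$?
\end{q}

\begin{thebibliography}{99}

\bibitem{AFRV} B. F. Aceves-Mart\'inez, D. J. Fern\'andez-Bret\'on, L. F. Romero-Garc\'ia, and L. F. Villag\'omez-Canela, \emph{The adjacent Hindman's theorem and the $\mathbb Z$-Ramsey's theorem}, arXiv:2412.14558.

\bibitem{BHS} A. R. Blass, J. L. Hirst, and S. G. Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987.

\bibitem{Car} L. Carlucci, \emph{A weak variant of Hindman's Theorem stronger than Hilbert's Theorem}, Arch. Math. Logic 57 (2018).

\bibitem{CKLZ} L. Carlucci, L. A. Ko{\l}odziejczyk, F. Lepore, and K. Zdanowski, \emph{New bounds on the strength of some restrictions of Hindman's Theorem}, arXiv:1701.06095.

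\bibitem{CJS} P. A. Cholak, C. G. Jockusch, Jr., and T. A. Slaman, \emph{On the strength of Ramsey's Theorem for pairs}, J. Symbolic Logic 66 (2001).

\bibitem{CDHJSW} B. F. Csima, D. D. Dzhafarov, D. R. Hirschfeldt, C. G. Jockusch, Jr., R. Solomon, and L. B. Westrick, \emph{The reverse mathematics of Hindman's Theorem for sums of exactly two elements}, Computability 8 (2019); arXiv:1804.09809.

\bibitem{DG} R. Downey and N. Greenberg, \emph{A Hierarchy of Turing Degrees}, Ann. of Math. Stud. 206, Princeton Univ. Press, 2020.

\bibitem{DHR} D. D. Dzhafarov, D. R. Hirschfeldt, and S. C. Reitzes, \emph{Reduction games, provability and compactness}, J. Math. Log. 22 (2022).

\bibitem{DJSW} D. D. Dzhafarov, C. G. Jockusch, Jr., R. Solomon, and L. B. Westrick, \emph{Effectiveness of Hindman's Theorem for bounded sums}, arXiv:1603.08249.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

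\bibitem{Hbook} D. R. Hirschfeldt, \emph{Slicing the Truth}, World Scientific, 2014.

\bibitem{HJ} D. R. Hirschfeldt and C. G. Jockusch, Jr., \emph{On notions of computability-theoretic reduction between $\Pi^1_2$ principles}, J. Math. Log. 16 (2016).

\bibitem{HR} D. R. Hirschfeldt and S. C. Reitzes, \emph{Thin set versions of Hindman's Theorem}, arXiv:2203.08658.

\bibitem{KY} A. P. Kreuzer and K. Yokoyama, \emph{On principles between $\Sigma_1$- and $\Sigma_2$-induction, and monotone enumerations}, J. Math. Log. 16 (2016).

\bibitem{LST} M. Lerman, R. Solomon, and H. Towsner, \emph{Separating principles below Ramsey's Theorem for pairs}, J. Math. Log. 13 (2013).

\bibitem{Liu} J. Liu, \emph{$\mathrm{RT}^2_2$ does not imply $\mathrm{WKL}_0$}, J. Symbolic Logic 77 (2012).

\bibitem{MYY} S. Murakami, T. Yamazaki, and K. Yokoyama, \emph{On the Ramseyan factorization theorem}, Language, Life, Limits (CiE 2014), Lecture Notes in Comput. Sci. 8493, Springer, 2014.

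\bibitem{Pweak} L. Patey, \emph{The weakness of being cohesive, thin or free in reverse mathematics}, Israel J. Math. 216 (2016).

\bibitem{Piter} L. Patey, \emph{Iterative forcing and hyperimmunity in reverse mathematics}, arXiv:1501.07709.

\bibitem{SS} D. Seetapun and T. A. Slaman, \emph{On the strength of Ramsey's Theorem}, Notre Dame J. Formal Logic 36 (1995).

\bibitem{SY} T. A. Slaman and K. Yokoyama, \emph{The strength of Ramsey's Theorem for pairs and arbitrarily many colors}, J. Symbolic Logic 83 (2018).

\end{thebibliography}

\end{document}
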